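\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{result}{Result}

\begin{document}

\title{Imperfect fluid inflation: a sharp bound and a minimal viable model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inflation driven by a fluid with a power-law, a Chaplygin gas and a viscous term is analyzed for all
values of its six parameters. We determine exactly which combinations of the first two slow-roll
parameters and the number of e-folds it can produce. The answer is a single explicit inequality. The bound
extends to equations of state with any number of powers, provided the positive terms are consecutive and
have non-negative exponents. It admits the 2015 Planck data. It excludes the present 95\% ranges of
$(n_s,r)$, unless a phase stiffer than radiation follows inflation. The obstruction disappears if the term
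$-\rho$ in the pressure is replaced by $\rho/3$. The resulting inflationary fluid is exactly solvable, ends
in radiation, and has the fewest terms compatible with this ending. It reaches each observationally allowed
pair of slow-roll parameters for exactly one value of its exponent. An example with integer exponents gives
$n_s=0.971$ and $r=0.0034$.
\end{abstract}

\noindent\textbf{Keywords:} Inflation -- Fluid models -- Bulk viscosity -- Chaplygin gas

\section{Introduction}\label{s:intro}

Observations of the cosmic microwave background (CMB) now leave little freedom in the spectral index $n_s$
and the tensor-to-scalar ratio $r$. A decade ago the limits were $n_s=0.968\pm0.006$ and $r<0.11$
\citep{Planck15}. Combining Planck, SPT, ACT and BICEP/Keck, without and with the baryon acoustic oscillation
(BAO) data of DESI, \citet{Balkenhol} find
\begin{equation}\label{e:data}
\begin{aligned}
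n_s&=0.9682\pm0.0032\,, & r&<0.034 &&\text{(CMB)}\,,\\
n_s&=0.9728\pm0.0029\,, & r&<0.035 &&\text{(CMB+BAO)}\,,
\end{aligned}
\end{equation}
with 68\% errors and 95\% upper limits.

One way of modeling inflation is to prescribe an equation of state (EoS) instead of a potential
\citep{Barrow90,Mukhanov,Bamba14}. Viscous fluids have long been used in this way
\citep{Murphy,Barrow88,BambaOdintsov,HaroPan}; see \citet{Brevik} for a review. Fluids that pass from
inflation to an ordinary era were built by \citet{Myrzakulov} and \citet{Astashenok}, using rational or
exponential functions, and by \citet{Chavanis}, using a quadratic one. For the generalized Chaplygin gas
alone, \citet{Cadavid} found too few e-folds of slow roll.

The closest work to ours is that of \citet{ES}, who combined a power law, a Chaplygin gas term and
viscosity. They scanned slices of the parameter space numerically, found densities at which $n_s$ and $r$ took
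the values allowed in 2015, and inferred an exit from a linear instability of de Sitter space. They did not
require the exit to occur the right number of e-folds after those densities.

In this paper we add that requirement and solve the problem on the whole parameter space. We obtain a lower
bound on the number of e-folds for a large class of fluids (Result~\ref{r:bound}). For the model of
\citet{ES} we give a condition that is both necessary and sufficient (Result~\ref{r:exact}). The data
(\ref{e:data}) violate the bound (Result~\ref{r:data}). The proof shows which feature of the EoS is responsible, and
this leads to a minimal fluid that fits the data and exits to radiation (Result~\ref{r:new}). To our knowledge
these results are new.

Sec.~\ref{s:description} collects the relations between the EoS and the observables. In Sec.~\ref{s:model} we
derive the bound, prove that it is sharp and compare it with the data. Sec.~\ref{s:exit} gives the exact
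condition for an exit and presents the new fluid. Conclusions are drawn in Sec.~\ref{s:conc}.

\section{Inflation in the fluid representation}\label{s:description}

We work in a spatially flat Friedmann--Lema\^{\i}tre--Robertson--Walker universe, with $\kappa^2=8\pi G$,
$3H^2=\kappa^2\rho$ and $N=\ln a$. As in \citet{Bamba14} and \citet{ES}, the perturbations are those of the
canonical scalar field that has the same background as the fluid.

\subsection{Slow-roll parameters}

Let $\epsilon=-\dot H/H^2$. We denote by $\epsilon_1$, $\epsilon_2$ and $\epsilon_2\epsilon_3$ the values of
$\epsilon$, $d\ln\epsilon/dN$ and $d^2\ln\epsilon/dN^2$ when the pivot scale $k_*/a_0=0.05\,{\rm Mpc}^{-1}$
crosses the Hubble radius. Other quantities at that time carry a star. To second order in slow roll
\citep{StewartLyth,Leach},
\begin{align}
1-n_s&=2\epsilon_1+\epsilon_2+2\epsilon_1^2+(2C+3)\epsilon_1\epsilon_2+C\epsilon_2\epsilon_3\,,\label{e:ns}\\
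r&=16\epsilon_1(1+C\epsilon_2)\,,\label{e:r}
\end{align}
where $C=\gamma_E+\ln2-2\simeq-0.7296$. At leading order the running is
$\alpha_s=-2\epsilon_1\epsilon_2-\epsilon_2\epsilon_3$, and the amplitude is
$A_s=\kappa^2H_*^2/(8\pi^2\epsilon_1)\simeq2.1\times10^{-9}$. The slow-roll approximation enters only through
these formulas. The background is treated exactly.

\subsection{Fluid description and number of e-folds}

Write the pressure as $P=-\rho+f(\rho)$ and use $y=\ln(\rho_*/\rho)$ as the time variable. The conservation
law $d\rho/dN=-3f$ gives
\begin{equation}\label{e:flow}
\epsilon(y)=\frac{3f}{2\rho}\,,\qquad \frac{dy}{dN}=2\epsilon\,.
\end{equation}
With a prime for the derivative with respect to the argument,
\begin{equation}\label{e:pivot}
\epsilon_1=\epsilon(0)\,,\qquad \epsilon_2=2\epsilon'(0)\,,\qquad
\epsilon_2\epsilon_3=4\epsilon_1\epsilon''(0)\,,\qquad \mu\equiv\frac{\epsilon_2}{2\epsilon_1}\,.
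\end{equation}
We always assume $0<\epsilon_1<1$. Inflation ends at the first $y_e>0$ at which the solution reaches
$\epsilon=1$, after
\begin{equation}\label{e:N}
N_*=\int_0^{y_e}\frac{dy}{2\epsilon(y)}
\end{equation}
e-folds. If this never happens, $N_*=\infty$.

The later history restricts $N_*$ by the standard matching argument \citep{LiddleLeach}. We express it through
\begin{equation}\label{e:R}
\mathcal R(y)\equiv\ln\frac{a\rho^{1/4}}{a_*\rho_*^{1/4}}=\int_0^y\Big(\frac1{2\epsilon}-\frac14\Big)dy\,.
\end{equation}
In a thermal radiation era with $g$ degrees of freedom, entropy conservation gives
$a\rho^{1/4}=(\pi^2/30)^{1/4}(43/11)^{1/3}g^{-1/12}a_0T_0$, with $T_0=2.7255$\,K. At the pivot,
$a_*\rho_*^{1/4}=k_*(3/\kappa^2H_*^2)^{1/4}$. In the radiation era $\mathcal R$ must therefore equal
\begin{equation}\label{e:Robs}
\mathcal R_{\rm obs}=61.76+\tfrac14\ln(8\pi^2A_s\epsilon_1)-\tfrac1{12}\ln g\,.
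\end{equation}
If $P\le\rho/3$ between the end of inflation and thermalization, $a\rho^{1/4}$ does not decrease during that
interval, and
\begin{equation}\label{e:match}
\mathcal R(y_e)\le\mathcal R_{\rm obs}\,.
\end{equation}

\section{Chaplygin gas with viscosity}\label{s:model}

The EoS of \citet{ES} is $P=-\rho+A\rho^\alpha-B\rho^{-\beta}-\bar\zeta H^\gamma$, with six positive constants.
Thus
\begin{equation}\label{e:ES}
f(\rho)=A\rho^\alpha-B\rho^{-\beta}-\tilde\zeta\rho^{\gamma/2}\,,\qquad
\tilde\zeta=\bar\zeta\,(\kappa/\sqrt3)^\gamma\,.
\end{equation}
More generally, consider a finite sum $f=\sum_ic_i\rho^{\lambda_i}$ with distinct real exponents. We call it
\emph{single-block} if its positive coefficients are consecutive when the terms are ordered by exponent. We
write $\lambda_-$ and $\lambda_+$ for the smallest and largest exponents of the positive terms.

The following fluids are single-block with $\lambda_-\ge0$:
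\begin{itemize}
\item Eq.~(\ref{e:ES}), also with any number of extra Chaplygin and viscous terms;
\item the four two-term models reconstructed by \citet{BambaOdintsov};
\item the inflationary branch of the model of \citet{HaroPan};
\item the quadratic EoS of \citet{Chavanis}.
\end{itemize}

\subsection{A bound on the number of e-folds}

Put $p_0=1-\lambda_-$, $b_i=\lambda_i-\lambda_-$ and $b=\lambda_+-\lambda_-\ge0$, and define
\begin{equation}\label{e:h}
h(y)\equiv e^{-p_0y}\epsilon(y)=\sum_id_ie^{-b_iy}\,,\qquad d_i=\tfrac32c_i\rho_*^{\lambda_i-1}\,.
\end{equation}
Then $h(0)=\epsilon_1$ and $h'(0)=\epsilon_1(\mu-p_0)$. We borrow the device used in Laguerre's proof of
Descartes' rule of signs \citep[Part V]{Polya} and consider
\begin{equation}
e^{by}h'(y)=\sum_i(-d_ib_i)\,e^{(b-b_i)y}\,.
\end{equation}
For $b_i\le b$ the coefficient $-d_ib_i$ is non-positive and the exponential is non-decreasing. For $b_i>b$
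the coefficient is positive and the exponential decreases. Every term is thus non-increasing, and
\begin{equation}\label{e:key}
h'(y)\le e^{-by}h'(0)\qquad(y\ge0)\,.
\end{equation}
The inequality is strict for $y>0$ if $f$ has a negative term.

Suppose that $\mu\ge p_0$ or that $b=0$. Then $h'(y)\le h'(0)$, and integration gives
\begin{equation}\label{e:U}
\epsilon(y)\le U_{p_0}(y)\,,\qquad U_p(y)\equiv\epsilon_1e^{py}\,[1+(\mu-p)y]\,.
\end{equation}
The comparison functions satisfy
\begin{equation}\label{e:dU}
\partial_pU_p=\epsilon_1(\mu-p)\,y^2e^{py}\,,
\end{equation}
so they increase with $p$ up to $p=\mu$ and decrease afterwards.

Now fix $p\ge\max(p_0,0)$. There are three cases.
\begin{itemize}
\item If $\mu>p$, then $\epsilon\le U_{p_0}\le U_p$.
\item If $p_0\le\mu\le p$, then $\epsilon\le U_\mu=\epsilon_1e^{\mu y}\le\epsilon_1e^{py}$.
\item If $\mu<p_0$, then $h'<0$ by Eq.~(\ref{e:key}), and again $\epsilon\le\epsilon_1e^{py}$.
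\end{itemize}

For $\mu>0$ and $0\le p\le\mu$, the function $U_p$ increases and reaches $1$ at a unique $Y_p>0$. A fluid with
$\epsilon\le U_p$ cannot stop inflating before $Y_p$, so $N_*\ge\mathcal N_p\equiv\int_0^{Y_p}dy/(2U_p)$. In
terms of the exponential integral $E_1(x)=\int_x^\infty e^{-t}dt/t$,
\begin{equation}\label{e:Np}
\mathcal N_p=\frac{e^x\,[E_1(x)-E_1(x+pY_p)]}{\epsilon_2-2p\epsilon_1}\,,\qquad
x=\frac{2p\epsilon_1}{\epsilon_2-2p\epsilon_1}\qquad(0<p<\mu)\,.
\end{equation}
At the endpoints, $\mathcal N_0=\epsilon_2^{-1}\ln(1/\epsilon_1)$ and
$\mathcal N_\mu=(1-\epsilon_1)/\epsilon_2$. Moreover, $\epsilon$ and $U_p$ have the same value and slope at
$y=0$, so $\epsilon\le U_p$ implies $\epsilon''(0)\le U_p''(0)=p(\epsilon_2-p\epsilon_1)$. We have proved the
following.

\begin{result}\label{r:bound}
Let $f$ be single-block with $\lambda_-\ge1-p$, where $p\ge0$. If $\mu\le p$, then
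$\epsilon(y)\le\epsilon_1e^{py}$ for $y\ge0$. If $\mu>p$, then $\epsilon(y)\le U_p(y)$ for $y\ge0$, and
\begin{equation}\label{e:bound}
N_*\ge\mathcal N_p\,,\qquad \epsilon_2\epsilon_3\le4p\epsilon_1(\epsilon_2-p\epsilon_1)\,.
\end{equation}
\end{result}

Non-negative exponents correspond to $p=1$. The extremal function $U_1$ describes a logarithmic fluid,
$f\propto\ln(\rho_0/\rho)$ with constant $\rho_0$.

\subsection{The exact range of the model}

The fluid (\ref{e:ES}) has one positive term, so $b=0$ and $p_0=1-\alpha<1$. (If $\gamma=2\alpha$, two terms
merge, and their sum is positive because $\epsilon_1>0$.) Eq.~(\ref{e:U}) therefore holds for every $\mu$, and
it is strict because $B>0$. Maximizing over $p_0\le1$ with Eq.~(\ref{e:dU}), we get
\begin{equation}\label{e:q}
\epsilon(y)<U_q(y)\quad(y>0)\,,\qquad q=\min(1,\mu)\,.
\end{equation}
For $\mu\le0$ this gives $\epsilon<\epsilon_1$, and inflation does not end. For $\mu>0$ it gives
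$N_*>\mathcal N_q$.

We now show that there is no other restriction. Fix $\rho_*$, $\beta>0$, $\epsilon_1$, $\mu>0$ and a target
value $N_{\rm t}>\mathcal N_q$. For $0<p<q$, $\nu>0$ and $\tau\ge0$, put $m=1+\beta-p>0$ and
\begin{equation}\label{e:family}
\epsilon(y)=\epsilon_1e^{py}\Big[1+(\mu-p+\tau m)\frac{1-e^{-\nu y}}{\nu}-\tau\,(e^{my}-1)\Big]\,.
\end{equation}
This function has the prescribed $\epsilon_1$ and $\epsilon_2$. The coefficient of $e^{py}$ is positive. For
$\tau>0$, those of $e^{(p-\nu)y}$ and $e^{(1+\beta)y}$ are negative. It is then a fluid of the form
(\ref{e:ES}) with all six constants positive, $\alpha=1-p$ and $\gamma=2(1-p+\nu)$.

First take $\tau=0$. Then $\epsilon'>0$ and $\epsilon\to\infty$, so $N_*$ is finite and continuous in
$(p,\nu)$. As $(p,\nu)\to(q,0)$, $\epsilon$ and $\epsilon'$ tend to $U_q$ and $U_q'$ uniformly on bounded
intervals, and $N_*\to\mathcal N_q$. In the other direction, choose $\nu$ so large that
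$c\equiv\epsilon_1(1+\mu/\nu)<1$. Then $\epsilon\le ce^{py}$ and $N_*\ge(1-c)/(2pc)$, which diverges as $p\to0$.
Hence there is a closed segment in the $(p,\nu)$ domain with $N_*<N_{\rm t}$ at one end and $N_*>N_{\rm t}$ at
the other.

By compactness there is a $Y$ such that $\epsilon(Y)>1$, and $\epsilon'>0$ on $[0,Y]$, all along this segment.
Both properties persist for a sufficiently small $\tau>0$, and so do the inequalities at the two ends. For that
$\tau$, $N_*$ is continuous on the segment and takes the value $N_{\rm t}$.

\begin{result}\label{r:exact}
Let $0<\epsilon_1<1$, $\epsilon_2$ and a finite $N_*$ be given. A fluid (\ref{e:ES}) with positive constants
realizes these three numbers if and only if
\begin{equation}\label{e:iff}
\epsilon_2>0\qquad\text{and}\qquad N_*>
\begin{cases}
(1-\epsilon_1)/\epsilon_2\,, & \epsilon_2\le2\epsilon_1\,,\\
\mathcal N_1\,, & \epsilon_2>2\epsilon_1\,.
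\end{cases}
\end{equation}
The density $\rho_*$ and the exponent $\beta$ can be prescribed arbitrarily.
\end{result}

The argument with $\tau=0$ already covers this range, so the Chaplygin term does not enlarge it. The fluids
used to approach the bound have $0<\alpha<\gamma/2<1$. The bound is therefore also sharp within the ranges of
exponents selected by \citet{ES}.

\subsection{Constraining the model}\label{ss:data}

All numbers below follow from the closed formulas and the series or tables for $E_1$
\citep[Ch.~5]{Abramowitz}. We assume slow roll at the pivot, with $\epsilon_1,|\epsilon_2|<0.1$.

Consider first the point $(n_s,r)=(0.968,0.08)$, which was allowed in 2015. At first order it has
$\epsilon_1=0.005$, $\epsilon_2=0.022$ and $x=5/6$, so $\mathcal N_1<e^xE_1(x)/0.012\simeq56.1$. By
Result~\ref{r:exact} the model reaches this point with a realistic number of e-folds. This confirms the
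conclusion of \citet{ES} for the data of that time.

Now let $f$ be any single-block fluid with $\lambda_-\ge0$. Suppose that $r$ obeys the limit in
Eq.~(\ref{e:data}) and that $n_s$ is not more than two standard deviations below the central value.
Eq.~(\ref{e:r}) gives $\epsilon_1<0.0024$. If $\mu\le1$, Result~\ref{r:bound} gives
$\epsilon\le\epsilon_1e^y$, and both $N_*$ and $\mathcal R(y_e)$ exceed $200$.

Let then $\mu>1$, and put $s=2\epsilon_1+\epsilon_2$. Since $C<0$, the second inequality in
Eq.~(\ref{e:bound}) can be inserted in Eq.~(\ref{e:ns}):
\begin{equation}
1-n_s\ge s+(2-4C)\epsilon_1^2+(6C+3)\epsilon_1\epsilon_2\ge s\,(1-1.38\,\epsilon_1)\,.
\end{equation}
This gives $s\le\hat s$, and Eq.~(\ref{e:r}) then gives $\epsilon_1\le\hat\epsilon$, with the values in
Table~\ref{t:numbers}. Result~\ref{r:bound} implies
\begin{equation}
\epsilon(y)\le e^y\big[\epsilon_1(1-2y)+\hat sy/2\big]\,.
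\end{equation}
The right-hand side increases with $y$ and is below $0.95$ at $y_0=2.85$. Hence $y_e>y_0$. The integrands of
Eqs.~(\ref{e:N}) and (\ref{e:R}) are positive during inflation, so
\begin{equation}\label{e:I}
N_*>I(\epsilon_1)\equiv\int_0^{y_0}\frac{e^{-y}\,dy}{2\epsilon_1(1-2y)+\hat sy}\,,\qquad
\mathcal R(y_e)>I(\epsilon_1)-\frac{y_0}{4}\,.
\end{equation}

The function $I$ is convex, since its integrand is the reciprocal of a positive affine function of
$\epsilon_1$. With $x=2\hat\epsilon/(\hat s-4\hat\epsilon)$, the derivative $I'(\hat\epsilon)$ is a negative
multiple of
\begin{equation}
\int_0^{y_0}\frac{(1-2y)e^{-y}}{(x+y)^2}\,dy>\int_0^\infty\frac{(1-2y)e^{-y}}{(x+y)^2}\,dy
=2+\frac1x-(3+2x)e^xE_1(x)\equiv K\,.
\end{equation}
Table~\ref{t:numbers} shows that $K>0$. So $I$ decreases on $(0,\hat\epsilon]$, and
\begin{equation}
I(\epsilon_1)\ge I(\hat\epsilon)=\frac{e^x[E_1(x)-E_1(x+y_0)]}{\hat s-4\hat\epsilon}\,.
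\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & CMB & CMB+BAO\\
\hline
lower limit on $n_s$ & 0.9618 & 0.9670\\
upper limit on $r$ & 0.034 & 0.035\\
$\hat s$ & 0.0384 & 0.0332\\
$\hat\epsilon$ & 0.00220 & 0.00225\\
$x$ & 0.14865 & 0.18595\\
$e^xE_1(x)$ & 1.7082 & 1.5448\\
$e^xE_1(x+y_0)$ & 0.0152 & 0.0150\\
$K$ & 3.09 & 2.17\\
\hline
lower bound on $N_*$ & 57.1 & 63.1\\
lower bound on $\mathcal R(y_e)$ & 56.4 & 62.4\\
\hline
\end{tabular}
\caption{The bounds (\ref{e:I}) for the two data sets of Eq.~(\ref{e:data}). The last two rows are rounded down.}
\label{t:numbers}
\end{table}

Thermalization before nucleosynthesis means $g\ge10.75$. With $A_s\le2.2\times10^{-9}$ and
$\epsilon_1<0.0024$, Eq.~(\ref{e:Robs}) then gives $\mathcal R_{\rm obs}<56.2$. The last row of the table
contradicts Eq.~(\ref{e:match}).

\begin{result}\label{r:data}
Let the observables be given by Eqs.~(\ref{e:ns}) and (\ref{e:r}), and let $P\le\rho/3$ between the end of
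inflation and thermalization. Then no single-block fluid with $\lambda_-\ge0$ gives both $n_s\ge0.9618$ and
$r\le0.034$, or both $n_s\ge0.9670$ and $r\le0.035$. In particular, no choice of the six constants in
Eq.~(\ref{e:ES}) does.
\end{result}

For the CMB data alone the margin is a fraction of an e-fold, and it is that small only when both observables
are near the edges of their ranges. With BAO the margin is at least six e-folds. The bounds on $N_*$ in the
table do not depend on the history after inflation.

There is also a limit on $n_s$ that does not involve $r$. For $\mu>1$ we have $U_1(y)>e^{y-Y_1}$ when
$y>Y_1$, so extending the integral $\mathcal N_1$ to infinity adds less than $1/2$. With $z=\epsilon_1/s<1/4$,
\begin{equation}
\big(N_*+\tfrac12\big)s>G(z)\equiv\int_0^\infty\frac{e^{-y}\,dy}{2z(1-2y)+y}\,.
\end{equation}
The function $G$ is convex, with $G(1/6)=3eE_1(1)\simeq1.789$ and $G'(1/6)=18[5eE_1(1)-3]\simeq-0.329$. Its
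tangent at $z=1/6$ shows that $G>1.76$ for $z<1/4$. For $0<\mu\le1$, Eq.~(\ref{e:iff}) gives
$(N_*+\frac12)s>2-\epsilon_1$. To first order in slow roll, every fluid (\ref{e:ES}) that stops inflating thus
obeys
\begin{equation}
n_s<1-\frac{1.76}{N_*+1/2}\,.
\end{equation}

\section{Exit from inflation}\label{s:exit}

\subsection{The exit condition}

\citet{BambaOdintsov} and \citet{ES} test for an exit by linearizing $\ddot H=\frac32\kappa^2Hff'$ about de
Sitter space. At a simple zero of $f$ this gives the modes $e^{\pm3Hf'(\rho)t}$, one of which always grows.
Only $e^{-3Hf'(\rho)t}$ solves the linearization of the first-order equation $\dot H=-\kappa^2f/2$. The test is
thus passed by attractors as well as repellers, and a global criterion is needed.

For the fluid (\ref{e:ES}), $\epsilon>1$ holds at some density exactly when
\begin{equation}\label{e:Ac}
A>A_c\equiv\inf_{\rho>0}\Big(B\rho^{-\alpha-\beta}+\tilde\zeta\rho^{\gamma/2-\alpha}+\tfrac23\rho^{1-\alpha}\Big)\,.
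\end{equation}
This is necessary for deceleration, and so is $\epsilon_2>0$, by Eq.~(\ref{e:q}).

Conversely, assume both conditions and take $y_1$ with $\epsilon(y_1)>1$. The function $h$ of
Eq.~(\ref{e:h}) is a constant minus positive multiples of exponentials, so it is concave on the whole real
line. Therefore $\epsilon\le U_{p_0}\le\epsilon_1e^{\mu y}$ for all real $y$, which forces $y_1>0$. Concavity
also gives $\epsilon>0$ on $[0,y_1]$, so $y_1$ is reached in finitely many e-folds.

\begin{result}\label{r:exit}
A solution of the model (\ref{e:ES}) with $0<\epsilon_1<1$ later decelerates if and only if $\epsilon_2>0$ and
$A>A_c$.
\end{result}

\subsection{A fluid that ends in radiation}

Suppose that a sum of powers tends to radiation at low density, so that its lowest term is $\frac43\rho$. By
Result~\ref{r:data} it cannot be single-block if it is to fit the data. Its coefficients must contain the
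pattern $+,-,+$, and at least three terms are needed. We obtain this pattern by changing the linear term of
the EoS and taking $\alpha=\gamma-1>1$:
\begin{equation}\label{e:new}
P=\frac{\rho}{3}+A\rho^{1+2n}-B\rho^{-\beta}-\bar\zeta H^{2+2n}\,,\qquad n>0\,.
\end{equation}
We set $B=0$ for now, and restore it at the end of Sec.~\ref{ss:example}. Then
\begin{equation}\label{e:epsnew}
\epsilon(y)=2-c_1e^{-ny}+c_2e^{-2ny}\,,\qquad c_1=\tfrac32\tilde\zeta\rho_*^n\,,\qquad c_2=\tfrac32A\rho_*^{2n}\,.
\end{equation}
Prescribing $\epsilon_1$ and $\epsilon_2>0$ fixes
\begin{equation}
c_2=2-\epsilon_1-\frac{\epsilon_2}{2n}\,,\qquad c_1=2-\epsilon_1+c_2\,.
\end{equation}
Both are positive exactly when $n>n_0\equiv\epsilon_2/[2(2-\epsilon_1)]$.

For $n\ge n_0$ and $y\ge0$, the slope $D=\epsilon'=ne^{-ny}(c_1-2c_2e^{-ny})$ satisfies
\begin{equation}\label{e:D}
0<D\le n(2-\epsilon)\,,
\end{equation}
with equality on the right for $n=n_0$. So $\epsilon$ rises monotonically to $2$: inflation ends, and the fluid
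becomes radiation. If this radiation is the thermal plasma, the matching condition is
$\mathcal R_\infty\equiv\mathcal R(\infty)=\mathcal R_{\rm obs}$, with no free reheating parameter.

To solve this condition, regard $D$ as a function $D_n(\epsilon)$. Then
\begin{equation}\label{e:Rinf}
\mathcal R_\infty=\int_{\epsilon_1}^2\frac{(2-\epsilon)\,d\epsilon}{4\epsilon D_n(\epsilon)}\,,\qquad
N_*=\int_{\epsilon_1}^1\frac{d\epsilon}{2\epsilon D_n(\epsilon)}\,.
\end{equation}
Eq.~(\ref{e:epsnew}) implies $\epsilon''=2n^2(2-\epsilon)-3n\epsilon'$, that is,
\begin{equation}\label{e:ode}
\frac{dD_n}{d\epsilon}=\frac{2n^2(2-\epsilon)}{D_n}-3n\,,\qquad D_n(\epsilon_1)=\frac{\epsilon_2}{2}\,.
\end{equation}
Let $n_2>n_1\ge n_0$. At any point where $D_{n_2}=D_{n_1}$, Eqs.~(\ref{e:D}) and (\ref{e:ode}) give
\begin{equation}
\frac{d}{d\epsilon}(D_{n_2}-D_{n_1})=(n_2-n_1)\Big[\frac{2(n_1+n_2)(2-\epsilon)}{D_{n_1}}-3\Big]>0\,.
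\end{equation}
The difference $D_{n_2}-D_{n_1}$ thus leaves zero upwards at $\epsilon_1$ and cannot return to zero for
$\epsilon<2$. Both integrals in Eq.~(\ref{e:Rinf}) decrease strictly with $n$.

They are also continuous in $n$. For $N_*$ this holds because $D>0$ at $\epsilon=1$. For $\mathcal R_\infty$ it
follows by dominated convergence in Eq.~(\ref{e:R}), since $\epsilon\ge\epsilon_1$ and
$0<2-\epsilon\le4e^{-n_0y}$. At $n=n_0$ the integrals are elementary:
\begin{equation}\label{e:max}
\mathcal R_{\max}=\frac{2-\epsilon_1}{2\epsilon_2}\ln\frac2{\epsilon_1}\,,\qquad
N_{\max}=\frac{2-\epsilon_1}{2\epsilon_2}\ln\frac{2-\epsilon_1}{\epsilon_1}\,.
\end{equation}

For the opposite limit, put $v=1-e^{-ny}$, so that
$\epsilon=\epsilon_1+\frac{\epsilon_2}{2n}v(1-v)+(2-\epsilon_1)v^2$. Dropping the middle term increases the
integrand of Eq.~(\ref{e:R}), and we find
\begin{equation}\label{e:largen}
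\mathcal R_\infty\le\frac1{4n}\int_0^1\frac{(1+v)\,dv}{v^2+\epsilon_1/(2-\epsilon_1)}
<\frac{\pi}{4n}\sqrt{\frac{2-\epsilon_1}{\epsilon_1}}\,.
\end{equation}
Hence $\mathcal R_\infty\to0$ as $n\to\infty$. So does $N_*$, because $N_*\le2\mathcal R_\infty$.

Finally, Eqs.~(\ref{e:pivot}) and (\ref{e:ode}) fix the third slow-roll parameter:
\begin{equation}\label{e:cons}
\epsilon_2\epsilon_3=8n^2\epsilon_1(2-\epsilon_1)-6n\epsilon_1\epsilon_2\,.
\end{equation}
Since $n>n_0$, its modulus is less than $8n^2\epsilon_1(2-\epsilon_1)$. By Eq.~(\ref{e:largen}), this is less
than $2\pi^2/\mathcal R_\infty^2$.

\begin{result}\label{r:new}
Let $\rho_*>0$, $0<\epsilon_1<1$ and $\epsilon_2>0$ be given. For each value of $\mathcal R_\infty$ in
$(0,\mathcal R_{\max})$, exactly one fluid (\ref{e:new}) with $B=0$ and positive $A,\bar\zeta,n$ realizes these
data. The same holds for each value of $N_*$ in $(0,N_{\max})$. This fluid passes monotonically from inflation
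to radiation, obeys Eq.~(\ref{e:cons}), and has $|\epsilon_2\epsilon_3|<2\pi^2/\mathcal R_\infty^2$.
\end{result}

The observed values lie within $\epsilon_1<0.0024$ and $0<\epsilon_2<0.05$, where $\mathcal R_{\max}$ and
$N_{\max}$ exceed $130$. The matching condition can therefore be met throughout the observed region, and it
determines the EoS. The running is then a prediction. The last inequality shows that it is of second order, as
the use of Eq.~(\ref{e:ns}) requires.

\subsection{Exact solution and an example}\label{ss:example}

Define
\begin{equation}
\rho_c^n=\frac{8}{3\tilde\zeta}\,,\qquad 1+\delta=\frac{16A}{3\tilde\zeta^2}\,,\qquad
u=\Big(\frac{\rho_c}{\rho}\Big)^n-1\,.
\end{equation}
Eqs.~(\ref{e:flow}) and (\ref{e:epsnew}) become
\begin{equation}\label{e:u}
\epsilon=\frac{2(u^2+\delta)}{(1+u)^2}\,,\qquad \frac{du}{dN}=\frac{4n(u^2+\delta)}{1+u}\,,\qquad
\epsilon_2=\frac{8n(u_*-\delta)}{(1+u_*)^2}\,.
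\end{equation}
The integration is elementary for either sign of $\delta$. For $\delta>0$ and $u_*>0$,
\begin{align}
4nN&=\frac12\ln(u^2+\delta)+\frac1{\sqrt\delta}\arctan\frac{u}{\sqrt\delta}+\text{const}\,,\\
4n\mathcal R_\infty&=\frac12\ln\frac2{\epsilon_1}+\frac1{\sqrt\delta}\arctan\frac{\sqrt\delta}{u_*}\,,
\end{align}
and inflation ends at $u_e=1+\sqrt{2-2\delta}$. The equivalent scalar field obeys
$\kappa\,d\phi=\sqrt{2\epsilon}\,dN$, which gives
\begin{equation}
u=\sqrt\delta\,\sinh(2n\kappa\phi)\,,\qquad V=\rho_c\,(1+u)^{-1/n}\Big(1-\frac{\epsilon}{3}\Big)\,.
\end{equation}

For $u_*\ll1$ at fixed $\tan\theta=\sqrt\delta/u_*$, these formulas reduce to
\begin{equation}
n_s\simeq1-\frac{2\theta\cot\theta}{N_*}\,,\qquad r\simeq\frac{2\theta^2}{n^2N_*^2\sin^2\theta}\,,\qquad
\alpha_s\simeq-n^2r\,.
\end{equation}
The cotangent form of the tilt is known from inflection-point inflation \citep{Baumann}. At $\delta=0$ the
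function $f$ has a double zero and $n_s\simeq1-2/N_*$. \citet{BambaOdintsov} met a perfect square when
reconstructing $f$ from this tilt, but kept only two of its three terms, which makes the fluid single-block. A
vanishing discriminant was also used by \citet{Astashenok}, whose exit relies on a phase transition.

As an example take $n=1/2$, so that
\begin{equation}\label{e:example}
P=\frac\rho3+A\rho^2-\bar\zeta H^3\,.
\end{equation}
This is radiation with a quadratic correction and a viscosity coefficient proportional to $\rho$, the law
considered by \citet{Murphy}. Choose $u_*=0.0074$ and $\delta=u_*^2\simeq5.5\times10^{-5}$. Then
\begin{equation}
\epsilon_1=2.158\times10^{-4}\,,\quad \epsilon_2=0.02895\,,\quad \epsilon_2\epsilon_3=8.4\times10^{-4}\,,\quad
N_*=55.6\,,\quad \mathcal R_\infty=55.35\,.
\end{equation}
The amplitude $A_s=2.1\times10^{-9}$ fixes $\kappa^4\rho_c\simeq1.1\times10^{-10}$. With $g=106.75$,
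Eq.~(\ref{e:Robs}) gives $\mathcal R_{\rm obs}=55.36$, so the matching condition holds to about $0.01$ e-fold.
The observables are
\begin{equation}
n_s=0.9712\,,\qquad r=0.0034\,,\qquad \alpha_s=-8.6\times10^{-4}\,.
\end{equation}
The index is within one standard deviation of both values in Eq.~(\ref{e:data}), and $r$ is a tenth of the
upper limit.

We can now restore the Chaplygin term. Writing $B=\frac43\rho_\Lambda^{1+\beta}$, it adds
$-2(\rho_\Lambda/\rho)^{1+\beta}$ to $\epsilon$. If $\rho_\Lambda$ is the present dark energy density, this is
below $10^{-100}$ in modulus during inflation in the example. It matters only at late times, when it produces a
de Sitter attractor at $\rho\simeq\rho_\Lambda$. Non-relativistic matter has to be added separately.

\section{Conclusions}\label{s:conc}

We have found the exact set of values of $(\epsilon_1,\epsilon_2,N_*)$ that the viscous Chaplygin fluid of
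\citet{ES} can produce, Eq.~(\ref{e:iff}), and the exact condition for its exit from inflation. In the
observed regime $\epsilon_2>2\epsilon_1$, the same bound on $N_*$ holds for every sum of powers whose positive
terms are consecutive and have non-negative exponents. The bound left room for the 2015 data. With an ordinary
thermal history, it leaves none within the present 95\% ranges.

The obstruction lies in the order of the signs in the EoS, so extra Chaplygin or viscous terms cannot remove it
from Eq.~(\ref{e:ES}). Placing the viscous term between two positive terms does. The fluid (\ref{e:new})
achieves this with the minimum number of terms, ends in radiation, and covers the observed region. Its
running, $\alpha_s\simeq-n^2r$ for small $r$, provides a test.

These conclusions have three limitations. First, the spectra are those of the scalar field representation. A
literal barotropic fluid would have $dP/d\rho\simeq-1$ during inflation and unstable perturbations, and we have
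not modeled the conversion to a thermal plasma. Second, Result~\ref{r:data} uses the marginal intervals
obtained in $\Lambda$CDM with a power-law spectrum. It is not a likelihood analysis, and the interval for $n_s$
widens in extended cosmologies \citep{Cheslog}. Third, the example (\ref{e:example}) requires
$16A/(3\tilde\zeta^2)$ to equal unity to about one part in $10^4$, a tuning that we have not explained.

\begin{thebibliography}{99}
\bibitem[Abramowitz \& Stegun(1964)]{Abramowitz} Abramowitz, M., Stegun, I.A.: Handbook of Mathematical Functions. National Bureau of Standards (1964)
\bibitem[Astashenok et al.(2022)]{Astashenok} Astashenok, A.V., Odintsov, S.D., Tepliakov, A.S.: The unified history of the viscous accelerating universe and phase transitions. arXiv:2112.13877
\bibitem[Balkenhol et al.(2025)]{Balkenhol} Balkenhol, L., et al.: Inflation at the end of 2025. arXiv:2512.10613
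\bibitem[Bamba et al.(2014)]{Bamba14} Bamba, K., Nojiri, S., Odintsov, S.D., S\'aez-G\'omez, D.: Phys. Rev. D \textbf{90}, 124061 (2014)
\bibitem[Bamba \& Odintsov(2016)]{BambaOdintsov} Bamba, K., Odintsov, S.D.: Eur. Phys. J. C \textbf{76}, 18 (2016). arXiv:1508.05451
\bibitem[Barrow(1988)]{Barrow88} Barrow, J.D.: Nucl. Phys. B \textbf{310}, 743 (1988)
\bibitem[Barrow(1990)]{Barrow90} Barrow, J.D.: Phys. Lett. B \textbf{235}, 40 (1990)
\bibitem[Baumann et al.(2008)]{Baumann} Baumann, D., Dymarsky, A., Klebanov, I.R., McAllister, L.: J. Cosmol. Astropart. Phys. \textbf{01}, 024 (2008)
\bibitem[Brevik et al.(2017)]{Brevik} Brevik, I., Gr{\o}n, {\O}., de Haro, J., Odintsov, S.D., Saridakis, E.N.: Int. J. Mod. Phys. D \textbf{26}, 1730024 (2017)
\bibitem[Cadavid \& Villanueva(2019)]{Cadavid} Cadavid, A.G., Villanueva, J.R.: No slow-roll inflation \`a la generalized Chaplygin gas in general relativity. arXiv:1912.12298
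\bibitem[Chavanis(2015)]{Chavanis} Chavanis, P.-H.: Universe \textbf{1}, 357 (2015)
\bibitem[Cheslog et al.(2026)]{Cheslog} Cheslog, Z., et al.: Current and future constraints on the primordial power spectrum. arXiv:2609.35964
\bibitem[Elizalde \& Silva(2016)]{ES} Elizalde, E., Silva, L.G.T.: Inhomogeneous imperfect fluid inflation. arXiv:1611.08255
\bibitem[Haro \& Pan(2015)]{HaroPan} Haro, J., Pan, S.: Bulk viscous quintessential inflation. arXiv:1512.03033
\bibitem[Leach et al.(2002)]{Leach} Leach, S.M., Liddle, A.R., Martin, J., Schwarz, D.J.: Phys. Rev. D \textbf{66}, 023515 (2002)
\bibitem[Liddle \& Leach(2003)]{LiddleLeach} Liddle, A.R., Leach, S.M.: Phys. Rev. D \textbf{68}, 103503 (2003)
\bibitem[Mukhanov(2013)]{Mukhanov} Mukhanov, V.: Eur. Phys. J. C \textbf{73}, 2486 (2013)
\bibitem[Murphy(1973)]{Murphy} Murphy, G.L.: Phys. Rev. D \textbf{8}, 4231 (1973)
\bibitem[Myrzakulov \& Sebastiani(2014)]{Myrzakulov} Myrzakulov, R., Sebastiani, L.: Inhomogeneous viscous fluids for inflation. arXiv:1410.3573
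\bibitem[Planck Collaboration(2016)]{Planck15} Planck Collaboration: Astron. Astrophys. \textbf{594}, A20 (2016)
\bibitem[P\'olya \& Szeg\H{o}(1976)]{Polya} P\'olya, G., Szeg\H{o}, G.: Problems and Theorems in Analysis II. Springer (1976)
\bibitem[Stewart \& Lyth(1993)]{StewartLyth} Stewart, E.D., Lyth, D.H.: Phys. Lett. B \textbf{302}, 171 (1993)
\end{thebibliography}

\end{document}
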